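# A short proof of the bijection between three-row tableaux and $\mathfrak{sl}_3$ webs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tymoczko proved that resolving m-diagrams is a bijection from standard Young tableaux of shape $3\times n$ to irreducible $\mathfrak{sl}_3$ webs with $3n$ boundary sources, and that its inverse is the depth map. Her proof takes surjectivity from Kuperberg's enumeration of webs. We give a direct proof that uses only Euler's formula and elementary plane topology. The zigzag curves of an irreducible web single out one edge at each interior vertex, and contracting these edges produces the m-diagram. The argument works for arbitrary boundary orientations.

## 1. Introduction

### The theorem

A *web* is a finite directed graph embedded in the closed upper half-plane, in which every vertex is a source or a sink. It meets the boundary line exactly in vertices $1,\dots,N$ of degree one, and all other vertices have degree three. Webs are considered up to isotopy fixing the line.

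A face is *interior* if it does not meet the line. A web is *irreducible* (or non-elliptic) if every interior face has at least six sides, counted with multiplicity. The *depth* $d(f)$ of a face $f$ is the least number of edges crossed by a path in the half-plane from $f$ to the unbounded face, avoiding vertices. Let $\delta(i)\in\{1,0,-1\}$ be the depth just to the right of the boundary vertex $i$ minus the depth just to its left.

Let $T$ be a standard tableau of shape $(n,n,n)$ with rows $R_1,R_2,R_3$, where $1\in R_1$. Join each element of $R_2$, in increasing order, by a semicircle to the largest smaller element of $R_1$ not yet used. Join $R_3$ to $R_2$ in the same way. The result is the *m-diagram* of $T$. Its resolution, defined in Section 2, is a web $W(T)$.

**Theorem 1** (Tymoczko [T, Theorem 4.9]). *The map $T\mapsto W(T)$ is a bijection from standard tableaux of shape $(n,n,n)$ to irreducible webs with $3n$ boundary vertices, all sources. Its inverse is the depth map, which puts $i$ in $R_1$, $R_2$ or $R_3$ according as $\delta(i)=1$, $0$ or $-1$.*

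The statement includes the facts that $W(T)$ is irreducible and that the depth map always yields a standard rectangular tableau. We prove both.

### Previous work

The hard part is that every irreducible web comes from a tableau.

Kuperberg [K, Theorem 6.1] enumerated irreducible webs by analysing their minimal cut paths. Khovanov and Kuperberg [KK] constructed the webs by a recursive growth algorithm, inverse to the minimal cut path construction. Petersen, Pylyavskyy and Rhoades [PPR] restated this for tableaux. Fontaine, Kamnitzer and Kuperberg [FKK, Section 5] recast the geometry as a structure theory for geodesics in CAT(0) triangulations.

Tymoczko [T] proved directly that $W(T)$ is irreducible and determines $T$. She quoted [KK] for the well-definedness of the depth map and [K] for surjectivity. Russell [R] extended the bijection to arbitrary boundary orientations, and Early and Lam [EL, Section 17] extended it to noncrossing tableaux. Both build on Tymoczko's theorem.

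Two more recent constructions are close to ours. Gaetz, Pechenik, Pfannerer, Striker and Swanson [GPPSS], building on Postnikov [P] and Hopkins and Rubey [HR], label an edge according to which of the trips (zigzags) through it separate it from a base face. Bo et al. [B] use depth to draw systems of coloured curves on a class of webs that includes the irreducible ones, in order to find leading terms.

### What is new

The contribution is the proof, and chiefly the proof of surjectivity. We mark certain corners of the web using its zigzags. Two local rules for the marks show that contracting a set of disjoint edges leaves a system of red and blue curves, and we show that this system is the m-diagram.

Compared with the proofs above, this needs no enumeration, growth rules, weight lattice, or structure theory of minimal cut paths or geodesics. There is no induction on the web, and no result about webs is quoted. We also shorten the proof that $W(T)$ is irreducible to one paragraph.

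Several ingredients are borrowed, and all are proved here. Lemma 3 is Tymoczko's. Lemma 5 is a standard Gauss–Bonnet argument, closely related to the fact that irreducible webs are reduced plabic graphs [HR]. The marking is a version of the separation labelling of [GPPSS]. Step 2 of Section 4 is the usual innermost-bigon argument [FM, Chapter 1].

## 2. From diagrams to webs

It costs nothing to allow sinks on the boundary. An *arc diagram* is a set of red and blue upper semicircles with endpoints in $\{1,\dots,N\}$ such that:

- arcs of the same colour are disjoint, endpoints included;
- each $i$ is either an end of exactly one arc, or a *double point*, meaning the right end of one arc and the left end of another.

Direct red arcs rightwards and blue arcs leftwards. The *resolution* $W(D)$ of an arc diagram $D$ is the web obtained by two local operations.

- At a crossing, attach the two incoming half-edges to a new sink and the two outgoing half-edges to a new source. Join the source to the sink by a new edge.
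- At a double point, the two arcs are both incoming or both outgoing. Lift their junction off the line and join it to the boundary vertex by a new edge, directed so that the junction is a sink or a source.

The faces of $W(D)$ correspond to the regions of $D$. An m-diagram is an arc diagram, with red arcs between $R_1$ and $R_2$ and blue arcs between $R_2$ and $R_3$. Its resolution is Tymoczko's web $W(T)$. We prove the following.

**Theorem 2.** *Resolution is a bijection from arc diagrams on $\{1,\dots,N\}$ to irreducible webs with $N$ boundary vertices.*

**Lemma 3.** *The depth of a face $f$ of $W(D)$ is the number $c(f)$ of arcs above it.*

*Proof.* Across an edge inherited from $D$, the number $c$ changes by one. A new edge separates two regions that each lie under exactly one of the two arcs involved, so $c$ does not change across it. Hence $d\ge c$. A generic vertical ray from $f$ crosses exactly $c(f)$ edges, so $d\le c$. ∎

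The six possible types of a point $i$ can therefore be read from the web.

| Arc ends at $i$ | Vertex $i$ of $W(D)$ | $\delta(i)$ |
|---|---|---|
| red left end | source | $1$ |
| red right end and blue left end | source | $0$ |
| blue right end | source | $-1$ |
| blue left end | sink | $1$ |
| blue right end and red left end | sink | $0$ |
| red right end | sink | $-1$ |

A noncrossing matching is determined by its sets of left and right ends. So **resolution is injective**.

**Lemma 4.** *The web $W(D)$ is irreducible.*

*Proof.* Let $R$ be the region of $D$ corresponding to an interior face. Its sides alternate in colour. It has at least four sides, because two semicircles have at most one common point. The face has at least as many sides as $R$, and an even number of them, since sources and sinks alternate. Suppose it has four. Then they are the four sides of $R$, and they alternate in direction as well as in colour. The underside of a red arc is on its right and that of a blue arc is on its left. So $R$ lies under all four sides or over all four. As $R$ is bounded, it lies under all four. The red arcs above $R$ are nested, and only the innermost can touch $R$. Thus both red sides belong to one arc, and a blue side meets that arc twice. This is a contradiction. ∎

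It remains to prove surjectivity. In Sections 3 and 4, $W$ is an arbitrary irreducible web.

## 3. Zigzags and marked corners

A *corner* of $W$ is an angle at a vertex between two consecutive edges, or between an edge and the boundary line. An interior vertex has three corners and a boundary vertex has two.

Cut off each corner by a curve, called a *segment*, that runs close to its two edges and joins their midpoints. At a boundary vertex, the segment joins the midpoint of the edge to a nearby point of the line. The segments divide the half-plane into a triangle $\Delta_v$ around each vertex $v$ and one *cell* inside each face. The cell of an interior face has as many sides as the face.

Four segments meet at each midpoint, with triangles and cells alternating between them. Joining opposite segments at every midpoint produces curves, which we call *zigzags*.

**Lemma 5.** *Each zigzag is a simple arc with both ends on the line. Two zigzags cross at most once.*

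*Proof.* At each midpoint, assign the angle $\pi/3$ to the two triangles and $2\pi/3$ to the two cells. The angles at a midpoint sum to $2\pi$, and those on either side of a zigzag sum to $\pi$.

Let $C$ be a simple cycle of segments, with inner angles $\theta_1,\dots,\theta_\ell$ at its $\ell$ midpoints. Suppose there are $V$ midpoints and $E$ segments on or inside $C$, and $F$ regions inside $C$. Euler's formula gives $V-E+F\ge1$. Each of these regions is the triangle of an interior vertex or a cell with at least six sides. So a region with $s$ sides has angle sum at most $(s-2)\pi$. Summing over the regions,
$$2\pi(V-\ell)+\sum_j\theta_j\le \pi(2E-\ell)-2\pi F,$$
and therefore
$$\sum_j(\pi-\theta_j)\ge 2\pi(V-E+F)\ge2\pi .$$
Each term on the left is less than $\pi$, and is zero where $C$ goes straight. Thus every simple cycle turns at least three times.

A closed or self-crossing zigzag would contain a simple cycle with at most one turn. If two zigzags crossed twice, two crossings consecutive along one of them would give a simple cycle with two turns. Both are impossible. ∎

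Each zigzag therefore has a bounded side, and we say that it *encloses* the points on that side.

**Definition.** A corner at $v$ is *marked* if the zigzag that cuts it off encloses $v$.

Label the corners near an edge $uv$ as in the figure. If $u$ or $v$ is a boundary vertex, ignore the outer edges and the outer corner at that end.

```
        \                 /
         \  a         b  /
      x   v-------------u   y
         /  b'        a' \
        /                 \
```

**Lemma 6.**

1. *At every edge, exactly one of $a,a'$ and exactly one of $b,b'$ is marked.*
2. *Every vertex has one or two marked corners.*

*Proof.* (1) The corners $a$ and $a'$ are cut off by the same zigzag. It crosses the edge $uv$ once, so it encloses exactly one of $u$ and $v$. The same holds for $b$ and $b'$.

(2) By Lemma 5, the zigzags bounding $\Delta_v$ meet one another only at vertices of $\Delta_v$, and from there they run disjointly to the line. They cut the complement of $\Delta_v$ into six regions, or three if $v$ is on the line. Each region lies across a side of $\Delta_v$ or opposite a vertex of $\Delta_v$. So it is separated from $v$ by exactly one or exactly two of these zigzags. Apply this to the unbounded region. ∎

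By (1), the two marked corners of an edge lie either on the same side of it or at the same end of it. Looking along the direction of the edge, call it

- *red* if both marks are on its left;
- *blue* if both marks are on its right;
- *level* if both marks are at the same end.

Red and blue edges are *coloured*, and each has a *marked side*. The type of an edge can be read at either end: it is coloured precisely when exactly one of its two corners at that end is marked.

**Lemma 7.** *From any face one can walk to the unbounded face crossing only coloured edges, each from its unmarked side to its marked side.*

*Proof.* Let $h(f)$ be the number of zigzags enclosing the cell of $f$. If $a$ and $b$ are marked in the figure, then both zigzags through the edge enclose the lower cell, and neither encloses the upper cell. No other zigzag separates these cells. So crossing a coloured edge towards its marked side lowers $h$ by $2$. It therefore suffices to show that every bounded face $f$ lies on the unmarked side of some coloured edge.

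Take a path from the cell of $f$ to the unbounded cell that avoids midpoints and has as few crossings with zigzags as possible. Suppose it crosses some zigzag $Z$ twice, successively at $p$ and $q$. Reroute it to run alongside $Z$ from $p$ to $q$. Any zigzag crossed by the new portion meets $Z$ between $p$ and $q$, and only once. That zigzag separates $p$ from $q$, so the old portion crossed it too. The rerouting thus saves at least two crossings, a contradiction.

Hence the first zigzag crossed is crossed only once, and so it encloses the cell of $f$. This first crossing lies on a segment cutting off a corner of $f$ at some vertex $v$. The vertex $v$ is on the other side of the zigzag, so this corner is unmarked. By Lemma 6(2), another corner at $v$ is marked. The edge between these two corners is coloured, with $f$ on its unmarked side. ∎

## 4. From webs to diagrams

### Step 1. Contract the level edges

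By Lemma 6(2), exactly two of the three corners at an interior vertex agree, in the sense of being both marked or both unmarked. So exactly one edge at that vertex is level. The other two edges both point in or both point out. The corner between them is thus on the left of one and on the right of the other, so one is red and the other is blue.

In particular, level edges are pairwise disjoint. No level edge joins two boundary vertices, since one of them would have no marked corner.

Consider a level edge between interior vertices. Draw it as in the figure with $v$ the sink, so that all four outer edges run from left to right. By Lemma 6, the marked corners are $\{x,b,a'\}$ or $\{a,b',y\}$. In the first case, the lower left and upper right edges are red and the other two are blue. In the second case, the colours are exchanged. Either way, contracting the edge produces a *crossing* of a directed red curve with a directed blue curve.

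Now contract all level edges, contracting those that meet the line onto their boundary vertex. We obtain a system $D$ of directed simple red and blue curves, possibly closed, in which curves of the same colour are disjoint. Curves end only at boundary vertices. Each boundary vertex carries either one end, or a red end and a blue end that are both incoming or both outgoing. The two local operations of Section 2 undo the contractions and recover $W$.

It remains to show that $D$ is isotopic to an arc diagram.

### Step 2. No curve is closed, and two curves meet at most once

Here a common endpoint counts as a meeting. Call a disc *bad* if it is bounded by a closed curve of $D$, or by one piece of a red curve and one piece of a blue curve. If the claim fails, there is a bad disc: for two curves meeting twice, use two meetings consecutive along one of them. Choose a bad disc $B$ minimal under inclusion.

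Suppose a curve passes through the interior of $B$, and follow it in both directions. It can reach $\partial B$ only on the part of the opposite colour, endpoints included. So it either closes up inside $B$ or joins two points of that part. Both possibilities give a smaller bad disc.

Thus the interior of $B$ is a region of $D$. Its boundary has at most two vertices, since a crossing in the middle of a side would send a curve into $B$. Undoing the contractions adds at most one side at each vertex. We obtain an interior face of $W$ with at most four sides, a contradiction.

### Step 3. Red curves run rightwards and blue curves run leftwards

By Step 2, each curve $\gamma$ is an arc separating the half-plane. All its edges have their marked side on the same side of $\gamma$: the left if $\gamma$ is red, and the right if it is blue. Start the walk of Lemma 7 on that side. The walk can never cross $\gamma$, so the marked side is the unbounded side. An arc with the unbounded side on its left runs from its left endpoint to its right endpoint. With the unbounded side on its right, it runs the other way.

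### Step 4. Straighten the curves

Replace each curve of $D$ by the semicircle with the same ends and colour, and call the result $D'$. Curves of the same colour are disjoint, so their ends do not interleave, and their semicircles are disjoint too. Two curves with a common end are both incoming or both outgoing there. By Step 3, that point is the right end of one and the left end of the other. Hence $D'$ is an arc diagram, directed in the same way as $D$.

In both $D$ and $D'$, two curves meet at most once. In such a system, the endpoints determine the following data.

- *Which curves cross.* Two curves cross exactly when their ends strictly interleave.
- *The order of the crossings along a curve $\gamma$.* The curves crossing $\gamma$ are pairwise disjoint. So $\alpha$ precedes $\beta$ exactly when $\alpha$ separates the initial point of $\gamma$ from $\beta$.
- *The cyclic order at each vertex.* At a crossing with $\alpha$, the curve $\gamma$ enters the bounded side of $\alpha$ exactly when it ends on that side. At a double point, the curve whose other end is to the left lies on the left.

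Together with the boundary line, $D$ and $D'$ are therefore the same connected plane graph, so they are isotopic. Thus $W=W(D')$. This proves surjectivity and completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 1

By Theorem 2, the irreducible webs whose boundary vertices are all sources correspond to the arc diagrams that use only the first three types in the table. Let $R_1,R_2,R_3$ be the sets of points of these three types. Such a diagram consists of a noncrossing matching with left ends $R_1$ and right ends $R_2$, and another with left ends $R_2$ and right ends $R_3$.

By the usual matching of parentheses, disjoint sets $A$ and $B$ are the left and right ends of a noncrossing matching exactly when $|A|=|B|$ and, for each $k$, the $k$th smallest element of $A$ is less than the $k$th smallest element of $B$. The matching is then unique. It joins each element of $B$, in increasing order, to the largest smaller unused element of $A$.

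So these diagrams are precisely the m-diagrams of the standard rectangular tableaux with rows $R_1,R_2,R_3$. This gives the bijection. The last column of the table shows that its inverse is the depth map. ∎

**Remarks.**

1. If $T$ has row lengths $k,k,n$ with $n\le k$, its m-diagram is an arc diagram in which the entries of $R_2$ on no blue arc have the sixth type. The table then gives Tymoczko's extended depth map, so her result for these shapes follows as well.
2. The two faces along an edge of $W(D)$ lie under different sets of arcs, so they are distinct. The theorems therefore hold unchanged if irreducibility is defined by counting distinct edges around a face.
3. In Lemma 7, $h$ changes by at most $2$ across any edge and drops by $2$ at each step of the walk. So the depth of a face is half the number of zigzags enclosing its cell.
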